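\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Fock}{\mathrm{Fock}}
\newcommand{\Poly}{\mathcal P}
\newcommand{\Null}{\mathcal N}
\newcommand{\Fields}{\mathcal F}
\newcommand{\Diff}{\mathcal D}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathsf d}
\newcommand{\cc}{\mathsf c}
\newcommand{\EE}{\mathsf E}
\newcommand{\Od}{\Omega^\delta}
\newcommand{\SF}{\mathrm{SyFe}}
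\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{\Large\bfseries Central differences and the scaling limit logCFT\\ of the fermionic DGFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adame-Carrillo and Ruszel showed that the local fields of the fermionic discrete Gaussian free field (fDGFF) form the logarithmic Fock space of the symplectic fermions, and that their renormalised correlation functions converge to those of this conformal field theory. We give a short proof of both statements. Central differences identify linear lattice fields with differential operators, and the lattice Laplacian with the continuum one. In these coordinates, and after Wick ordering, each lattice current mode either multiplies by a Grassmann generator or differentiates with respect to one. The isomorphism is then explicit, and the scaling limit is the entrywise convergence of a determinant.
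\end{abstract}

{\small\noindent Keywords: \emph{fermionic Gaussian free field, symplectic fermions, logarithmic conformal field theory, local fields, central differences, Wick ordering.}}

\tableofcontents

\section{Introduction}

\paragraph{Lattice local fields and (logarithmic) conformal field theory.}
Since the work of Belavin, Polyakov and Zamolodchikov \cite{BPZ}, critical planar lattice models have been expected to converge to conformal field theories (CFTs). A complete form of this prediction matches every local observable of the model with a field of the theory. Hongler, Kyt\"ol\"a and Viklund \cite{HKV} supplied a framework for such a matching. They used discrete contour integrals to make the Virasoro algebra act on the local fields of the Ising model and of the discrete Gaussian free field (DGFF). Adame-Carrillo \cite{Ada23} did the same for fermionic observables of double dimers. For the gradient of the DGFF, Adame-Carrillo, Behzad and Kyt\"ol\"a \cite{ABK} determined the whole representation and the scaling limits of all its fields.

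The fermionic DGFF is the Grassmann counterpart of the DGFF, and it computes local statistics of the uniform spanning tree and of the Abelian sandpile \cite{CCRR}. Adame-Carrillo and Ruszel \cite{AR} identified its scaling limit as the symplectic fermions \cite{Kau,Ada24}. This CFT has central charge $-2$ and is logarithmic, which means that its dilation operator $L_0+\bar L_0$ has Jordan blocks.

\paragraph{Contribution and discussion.}
We give a simpler proof of the two main theorems of \cite{AR}. Informally, they read as follows; the precise statements are Theorems~\ref{thm:iso} and~\ref{thm:limit}.

\medskip\noindent\textbf{Theorem 1.} \emph{The local fields of the fDGFF and the local fields of the symplectic fermions are isomorphic representations of the symplectic fermions algebra, and hence of two commuting Virasoro algebras.}

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\lambda>0$. At mesh size $\delta$, renormalise each lattice field $\varphi$ of generalised scaling dimension $D$ to
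\[
\delta^{-D}\big(\varphi-\log(\lambda\delta)\,[L_0+\bar L_0-D]\,\varphi\big).
\]
Then the fDGFF correlation functions converge to those of the CFT as $\delta\downarrow0$.}
\medskip

The only earlier proof we know of is that of \cite{AR}, which follows \cite{ABK} and refers to it for several steps. It first obtains the anticommutation relations from double contour integrals and embeds the Fock space into the lattice fields. For surjectivity it uses a basis theorem for linear fields, the compatibility of normal ordering with null fields, and an induction that compares normally ordered products with products of modes. For the scaling limit it writes correlation functions as multiple discrete contour integrals and treats these as Riemann sums, using the asymptotics of the discrete monomials.

Our proof starts from an elementary fact. Replacing each derivative $\partial_x^a\partial_y^b$ by the corresponding central difference at the origin is a \emph{bijection} from differential operators to finitely supported lattice functionals, and it carries the Laplacian to the lattice Laplacian. Since $\Delta=4\partial\dbar$, the linear lattice fields modulo Laplacians are therefore two copies of
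\[
\C[\partial,\dbar]\,/\,(\partial\dbar)\;=\;\mathrm{span}\{1,\partial,\dbar,\partial^2,\dbar^2,\dots\}.
\]
The main observation is that, modulo Laplacians, the contour integral defining the current mode of index $-k$ is \emph{exactly} the central difference attached to $\partial^k/(k-1)!$. This is formula~\eqref{eq:key}. It gives an explicit map from lattice fields onto the Fock space that intertwines the modes. That the modes are well defined and satisfy the right relations comes out as a consequence. In the scaling limit no contour is left, and only difference quotients of the Green's function have to converge.

We use the definitions of \cite{AR} but none of the lemmas of \cite{AR,ABK}. We need neither the residue formula nor the asymptotic formula for the discrete monomials. The analytic input is the classical potential theory listed in Section~\ref{sec:potential}.

Several ingredients are borrowed. Wick ordering with the full-plane Green's function, and killing a contraction by sending a contour to infinity, come from \cite{ABK,AR}. The central differences are those of Stirling's interpolation formula. Transporting differential equations to a lattice by such a change of basis is the idea of umbral calculus \cite{DMS}. Our bijection is a transposed variant of the map with which Jerison, Levine and Sheffield \cite[Section~2.2]{JLS}, following Lov\'asz, construct discrete harmonic polynomials; see also \cite{GGM} for a recent use of discrete Taylor expansions on squares. The Grassmann model of the Fock space is standard, as is the derivation of operator product expansions from Wick's formula (see \cite{KM} for the bosonic case). The convergence of Green's functions is proved by the compactness argument of \cite{CS}, which we include in order to cover unbounded domains.

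\paragraph{Organisation of the paper.}
Section~\ref{sec:background} recalls the CFT and the discrete tools. Section~\ref{sec:fields} defines the fDGFF, its local fields and its current modes. The theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

We write $\partial=\frac12(\partial_x-\ii\partial_y)$ and $\dbar=\frac12(\partial_x+\ii\partial_y)$. The algebra of differential operators with constant coefficients is $\Diff=\C[\partial_x,\partial_y]=\C[\partial,\dbar]$. In a Grassmann algebra, $\dd_a$ is the left derivative with respect to the generator $a$. It is the odd derivation that sends $a$ to $1$ and the other generators to $0$.

\subsection{The symplectic fermions CFT}

\subsubsection{Space of fields}
With its central elements set to $1$, the \textbf{symplectic fermions algebra} has odd generators $\chi_k,\eta_k,\bar\chi_k,\bar\eta_k$, $k\in\Z$, called modes. They satisfy
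\begin{equation}\label{eq:relations}
\{\eta_k,\chi_\ell\}=\{\bar\eta_k,\bar\chi_\ell\}=k\,\delta_{k+\ell,0},
\end{equation}
and all other anticommutators vanish. The \textbf{logarithmic Fock space} $\Fock$ is the module generated by a vector $\omega$ subject only to being killed by $\chi_0-\bar\chi_0$, by $\eta_0-\bar\eta_0$, and by the modes of positive index. The Virasoro modes are given by the Sugawara formula
\begin{equation}\label{eq:sugawara}
L_n=\sum_{k\ge n/2}\chi_{n-k}\eta_k-\sum_{k<n/2}\eta_k\chi_{n-k},
\end{equation}
and $\bar L_n$ is given by the same formula with bars.

We use the following model of $\Fock$. Take the Grassmann algebra generated by the symbols
\[
\xi,\quad\theta,\quad\partial^k\xi,\quad\partial^k\theta,\quad\dbar^k\xi,\quad\dbar^k\theta\qquad(k\ge1).
\]
Define $p\xi$ and $p\theta$ for all $p\in\Diff$ by linearity, setting them to zero when $\partial\dbar$ divides $p$. Let the modes act by left multiplications and derivatives,
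\begin{equation}\label{eq:model}
\chi_{-k-1}=\frac{\partial^{k+1}\xi}{k!},\qquad
\eta_{-k-1}=\frac{\partial^{k+1}\theta}{k!},\qquad
\chi_k=-k!\,\dd_{\partial^k\theta},\qquad
\eta_k=k!\,\dd_{\partial^k\xi}\qquad(k\ge0),
\end{equation}
with $\dbar$ in place of $\partial$ for the barred modes. The relations~\eqref{eq:relations} hold and $\theta\xi$ satisfies the conditions imposed on $\omega$, so $\omega\mapsto\theta\xi$ extends to a module map. It sends
\[
-\chi_0\omega\mapsto\xi,\qquad-\eta_0\omega\mapsto\theta,\qquad\chi_0\eta_0\omega\mapsto1 .
\]
Ordered products of distinct negative modes, applied to these three vectors and to $\omega$, span $\Fock$. Up to non-zero factors, they are mapped bijectively onto the monomial basis. The map is thus an isomorphism, and from now on \emph{we identify $\Fock$ with this Grassmann algebra}. The identity field is $1$, the ground fermions are $\xi$ and $\theta$, and the currents are $\partial\xi,\partial\theta,\dbar\xi,\dbar\theta$.

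Substituting \eqref{eq:model} into \eqref{eq:sugawara} shows that $L_{-1}$ is the even derivation $p\xi\mapsto\partial p\xi$, $p\theta\mapsto\partial p\theta$, and likewise for $\bar L_{-1}$ with $\dbar$. It also gives
\begin{equation}\label{eq:L0}
L_0+\bar L_0=\mathsf N-2\,\dd_\theta\dd_\xi ,
\end{equation}
where $\mathsf N$ multiplies a monomial by its total number of derivatives. The operator $\dd_\theta\dd_\xi$ commutes with $\mathsf N$ and has square zero. So the generalised eigenspaces of $L_0+\bar L_0$ are the eigenspaces of $\mathsf N$. The eigenvalue is called the \textbf{generalised scaling dimension}.

\subsubsection{Correlation functions}\label{sec:axioms}
Let $\Omega\subsetneq\C$ be a non-empty simply connected domain. Write its Dirichlet Green's function as
\[
G_\Omega(z,w)=-\tfrac1{2\pi}\log|z-w|+g_\Omega(z,w).
\]
Fix $\alpha\in\C$. The \textbf{correlation functions} $\langle\varphi_1(z_1)\cdots\varphi_n(z_n)\rangle^\SF_{\Omega;\alpha}$ are multilinear in $\varphi_i\in\Fock$ and real-analytic on the set $\mathrm{Conf}_n(\Omega)$ of $n$-tuples of distinct points. They are characterised by four properties \cite[Theorem~3.1]{Ada24}, of which the last three hold in the presence of arbitrary further insertions.\footnote{In \cite{AR} the Wirtinger derivatives are printed without the factor $\frac12$, and the remainder in (LOG) is printed as $o(|z-w|)$. We read both as misprints. The factor is forced by (CUR), and for the two-point function the remainder is $4\pi(g_\Omega(z,w)-g_\Omega(w,w))$.}
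\begin{description}
\item[(FER)] $\langle\xi(z_1)\theta(w_1)\cdots\xi(z_m)\theta(w_m)\rangle^\SF_{\Omega;\alpha}=\det\big(4\pi G_\Omega(z_i,w_j)\big)$. Insertions of $\xi$ and $\theta$ anticommute, and products with unequal numbers of $\xi$ and $\theta$ have correlation zero.
\item[(DER)] $[L_{-1}\varphi](z)=\partial_z\varphi(z)$ and $[\bar L_{-1}\varphi](z)=\dbar_z\varphi(z)$.
\item[(CUR)] For small $|z-w|$ we have $[\partial\xi](z)\,\varphi(w)=\sum_{k\in\Z}(z-w)^{-k-1}[\chi_k\varphi](w)$. The same holds for $\partial\theta$ with $\eta_k$, and for $\dbar\xi,\dbar\theta$ with the barred modes and $\bar z-\bar w$.
\item[(LOG)] $\xi(z)\theta(w)=-\log|z-w|^2\;1(w)-[\omega+\alpha1](w)+o(1)$ as $z\to w$.
\end{description}
Only uniqueness is needed below, and it is immediate. Since $\omega$ generates $\Fock$, properties (CUR) and (DER) reduce every correlation function to those of $\xi$, $\theta$ and $\omega$. Property (LOG) removes the insertions of $\omega$ one at a time, and (FER) gives what remains.

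\subsection{Tools of discrete complex analysis}

\subsubsection{Difference operators and integration}
The lattice $\frac12\Z^2\subset\C$ consists of the \textbf{diamond} points $\Z^2\cup(\Z+\frac12)^2$ and the remaining \textbf{medial} points. For a function $F$ on $\frac12\Z^2$ put
\[
D_xF(u)=F(u+\tfrac12)-F(u-\tfrac12),\qquad S_xF(u)=\tfrac12\big(F(u+\tfrac12)+F(u-\tfrac12)\big),
\]
and define $D_y,S_y$ using the shifts $\pm\frac\ii2$. Set
\[
\partial_\sharp=\tfrac12(D_x-\ii D_y),\qquad\dbar_\sharp=\tfrac12(D_x+\ii D_y),\qquad\Delta_\sharp=D_x^2+D_y^2=4\partial_\sharp\dbar_\sharp .
\]
On $\Z^2$, the operator $\Delta_\sharp$ is the usual five-point Laplacian. For a function $f$ on $\Z^2$, let $f^\bullet$ be its extension by zero to $\frac12\Z^2$. The derivative denoted $\partial^\bullet_\sharp f$ in \cite{AR} is $2\partial_\sharp f^\bullet$, and it vanishes on the diamond points.

A \textbf{contour} $\gamma$ is a simple closed counterclockwise nearest-neighbour path on $(\Z\pm\frac14)^2$. Each of its steps, from $c$ to $c'$ say, separates a diamond point $u_\diamond$ from a medial point $u_{\mathrm m}$. The integral $\oint_\gamma F(u_\diamond)H(u_{\mathrm m})\,\mathrm du$ is the sum of $(c'-c)F(u_\diamond)H(u_{\mathrm m})$ over the steps. Summing over the small squares inside $\gamma$ gives Stokes' formula
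\begin{equation}\label{eq:stokes}
\oint_\gamma F(u_\diamond)H(u_{\mathrm m})\,\mathrm du
=\ii\sum_{\substack{v\in\inte\gamma\\ \text{diamond}}}F(v)\,\dbar_\sharp H(v)
+\ii\sum_{\substack{v\in\inte\gamma\\ \text{medial}}}\dbar_\sharp F(v)\,H(v).
\end{equation}

\subsubsection{Discrete monomials}
The \textbf{discrete monomials} $u\mapsto u^{[k]}$, $k\in\Z$, of \cite{HKV,ABK} are functions on $\frac12\Z^2$ with $u^{[0]}=1$ and $\partial_\sharp u^{[k]}=k\,u^{[k-1]}$.

The negative ones tend to zero at infinity. The function $\frac1{2\pi}\dbar_\sharp u^{[-1]}$ equals $\frac12$ at $0$, equals $\frac14$ at $\pm\frac12,\pm\frac\ii2$, equals $\frac18$ at $\frac{\pm1\pm\ii}2$, and vanishes elsewhere. In other words, for every $F$,
\begin{equation}\label{eq:pole}
\frac1\pi\sum_{u\in\frac12\Z^2}\big(\dbar_\sharp u^{[-1]}\big)\,F(u)=\big[(1+S_x)(1+S_y)F\big](0).
\end{equation}

The positive ones satisfy $\dbar_\sharp u^{[k]}=0$. Their constants of integration are fixed by requiring that, in each of the four cosets of $\Z^2$, the values at the points nearest to the origin sum to zero (see Remark~\ref{rmk:constants}). Explicitly,
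\begin{equation}\label{eq:genfun}
\sum_{k\ge0}\frac{t^k}{k!}\,(x+\ii y)^{[k]}=e_t(x)\,e_{\ii t}(y),
\end{equation}
where $e_t\colon\frac12\Z\to\C[t]$ solves the recursion $De_t=t\,e_t$ with $e_t(0)=1$ and $e_t(\pm\frac12)=1\pm\frac t2$.

\subsubsection{Potential theory}\label{sec:potential}
A \textbf{discrete domain} $\Od$ is the set of points of $\delta\Z^2$ on or inside a Jordan curve made of edges of $\delta\Z^2$. The points on the curve form $\partial\Od$. The others form $\inte\Od$, which is assumed to be connected. The Green's function $G_{\Od}$ is the inverse of minus the five-point Dirichlet Laplacian on $\inte\Od$, extended by zero. It is symmetric and non-negative.

We use the following classical facts, in which $c,\beta>0$ are absolute constants.
\begin{description}
\item[(P1)] \cite[Theorem~4.4.4]{LL} There is a real function $G_{\Z^2}$ on $\Z^2$, invariant under the symmetries of the square, with $G_{\Z^2}(0)=0$, $\Delta_\sharp G_{\Z^2}(u)=-\delta_{u,0}$ and
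\[
G_{\Z^2}(u)=-\tfrac1{2\pi}\big(\log|u|+\mathsf C\big)+O(|u|^{-2}),\qquad\mathsf C=\gamma_{\mathrm{Euler}}+\tfrac32\log2 .
\]
\item[(P2)] \cite[Corollary~2.9]{CS} If $h$ is discrete harmonic at the points of $\delta\Z^2$ within distance $R$ of $z$, and $|h|\le1$ there and on their neighbours, then $|h(z')-h(z)|\le c\,\delta/R$ for each neighbour $z'$ of $z$.
\item[(P3)] \cite[Proposition~2.11]{CS} The point $Z$ at which simple random walk from $z\in\inte\Od$ hits $\partial\Od$ satisfies $\mathbb P[\,|Z-z|\ge R\,]\le c\,(\dist(z,\partial\Od)/R)^\beta$.
\item[(P4)] \cite[Theorem~3.6.9]{Ran} A bounded harmonic function on $\Omega$ that tends to zero at every point of $\partial\Omega\cap\C$ vanishes identically.
\end{description}

\subsection{Wick contractions}
Consider a Grassmann algebra with generators $\xi_a,\theta_b$, and a matrix $M=(M_{ab})$. Put
\[
\cc_M=\sum_{a,b}M_{ab}\,\dd_{\theta_b}\dd_{\xi_a},\qquad\EE_M[Q]=\text{the constant term of }e^{\cc_M}Q .
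\]
We call $M_{ab}=\cc_M(\xi_a\theta_b)$ the \textbf{contraction} of $\xi_a$ with $\theta_b$. The operator $\cc_M$ depends only on the bilinear form that $M$ defines between $\mathrm{span}\{\xi_a\}$ and $\mathrm{span}\{\theta_b\}$, and not on the bases. The operators $\cc_M$ commute with each other and with all derivatives. Moreover $[\cc_M,\xi_a]=\sum_bM_{ab}\dd_{\theta_b}$ and $[\cc_M,\theta_b]=-\sum_aM_{ab}\dd_{\xi_a}$. Hence
\begin{gather}
\EE_{M+M'}[Q]=\EE_M\big[e^{\cc_{M'}}Q\big],\label{eq:split}\\
e^{\cc_M}\,\xi_a=\Big(\xi_a+\sum_bM_{ab}\dd_{\theta_b}\Big)e^{\cc_M},\qquad
e^{\cc_M}\,\theta_b=\Big(\theta_b-\sum_aM_{ab}\dd_{\xi_a}\Big)e^{\cc_M}.\label{eq:commute}
\end{gather}
Expansion along the first row, using \eqref{eq:commute}, gives Wick's formula
\begin{equation}\label{eq:det}
\EE_M[\xi_{a_1}\theta_{b_1}\cdots\xi_{a_m}\theta_{b_m}]=\det(M_{a_ib_j}).
\end{equation}
On monomials with unequal numbers of $\xi$'s and $\theta$'s, $\EE_M$ vanishes.

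To handle $n$ insertion points we take $n$ copies of all generators. We write $Q^{(i)}$ for the element $Q$ written in the $i$-th copy.

\section{Local fields of the fDGFF}\label{sec:fields}

\subsection{The model and its local fields}
The \textbf{fDGFF} on $\Od$ has Grassmann generators $\xi^\delta(z),\theta^\delta(z)$ for $z\in\inte\Od$. We set $\xi^\delta(z)=\theta^\delta(z)=0$ for all other $z$. Its correlation functions $\langle\,\cdot\,\rangle_{\Od}$ are normalised Berezin integrals with weight $\exp(-\frac1{4\pi}\sum_z\xi^\delta(z)\Delta_\sharp\theta^\delta(z))$. Equivalently, by the fermionic Wick theorem, $\langle\,\cdot\,\rangle_{\Od}=\EE_M$ with $M=4\pi G_{\Od}$.

The space $\Poly$ of \textbf{field polynomials} is the Grassmann algebra generated by $\bxi(u),\bth(u)$, $u\in\Z^2$. The support of $P\in\Poly$ is the set of points $u$ that occur in it. Its evaluation $P(z)$ at $z\in\Od$ is obtained by the substitution $\bxi(u)\mapsto\xi^\delta(z+\delta u)$, $\bth(u)\mapsto\theta^\delta(z+\delta u)$.

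A field polynomial $P$ is \textbf{null} if there is an $R$ such that, in every discrete domain,
\[
\big\langle P(z)\,\xi^\delta(z_1)\cdots\xi^\delta(z_\ell)\,\theta^\delta(w_1)\cdots\theta^\delta(w_m)\big\rangle_{\Od}=0
\]
whenever $\partial\Od$ and all the points $z_i,w_j$ are at distance at least $R\delta$ from $z$. The null polynomials form a subspace $\Null$, and the space of \textbf{local fields} is $\Fields=\Poly/\Null$.

\subsection{Current modes}
For $k\in\Z$ and a contour $\gamma$, define a functional on functions $f$ on $\Z^2$ by
\begin{equation}\label{eq:mu}
\mu_k^\gamma(f)=\frac1{2\pi\ii}\oint_\gamma u_\diamond^{[k]}\;2\partial_\sharp f^\bullet(u_{\mathrm m})\,\mathrm du .
\end{equation}
It is a finite linear combination of values of $f$ within distance $1$ of $\gamma$. Let $\bar\mu_k^\gamma$ be the combination with the complex conjugate coefficients. Consider the linear field polynomials
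\[
\bchi_k^\gamma=\mu_k^\gamma(\bxi),\qquad\bfeta_k^\gamma=\mu_k^\gamma(\bth),\qquad
\bar\bchi_k^\gamma=\bar\mu_k^\gamma(\bxi),\qquad\bar\bfeta_k^\gamma=\bar\mu_k^\gamma(\bth).
\]
Call $\gamma$ \textbf{large} for $(P,k)$ if it encloses $\supp P$ and the finitely many points where $\dbar_\sharp u^{[k]}\ne0$. The \textbf{current modes} are defined by
\begin{equation}\label{eq:modes}
\chi_k(P+\Null)=\bchi_k^\gamma\,P+\Null\qquad\text{for $\gamma$ large,}
\end{equation}
and likewise for $\eta_k,\bar\chi_k,\bar\eta_k$. That this does not depend on $\gamma$ or on the representative $P$ is part of Theorem~\ref{thm:iso}.

\section{Results}\label{sec:results}

\subsection{The space of local fields}

\begin{thm}[{\cite[Theorem~4.1]{AR}}]\label{thm:iso}
The current modes \eqref{eq:modes} are well defined and make $\Fields$ a representation of the symplectic fermions algebra. There is an isomorphism of representations
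\[
\Fields\cong\Fock
\]
under which $-\bxi(0)\bth(0)+\Null$ corresponds to $\omega$.
\end{thm}

This isomorphism is unique because $\omega$ generates $\Fock$. It intertwines the Virasoro modes, which are given by \eqref{eq:sugawara} on both sides. We use it to identify the two spaces.

\subsection{Scaling limit of correlation functions}
Let the discrete domains $\Od$ converge to $\Omega$ in the Carath\'eodory sense. That is, each compact subset of $\Omega$ lies inside the boundary curve of $\Od$ for all small $\delta$, and each point of $\partial\Omega$ is a limit of points of $\partial\Od$. For $z\in\Omega$, let $z^\delta$ be a nearest point of $\Od$. Put $B_r=\{-r,\dots,r\}^2\subset\Z^2$.

\begin{thm}[{\cite[Theorem~4.2]{AR}}]\label{thm:limit}
Fix $\lambda>0$ and put $\alpha(\lambda)=2(\log\lambda+\mathsf C)$. Let $\varphi_1,\dots,\varphi_n\in\Fields$ have generalised scaling dimensions $D_1,\dots,D_n$. Let $P_i^\delta\in\Poly$ be any representative of
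\[
\varphi_i-\log(\lambda\delta)\,\big[L_0+\bar L_0-D_i\big]\varphi_i
\]
with support in $B_{r(\delta)}$, where $\delta\,r(\delta)\to0$. Then, as $\delta\downarrow0$,
\[
\delta^{-(D_1+\dots+D_n)}\,\big\langle P_1^\delta(z_1^\delta)\cdots P_n^\delta(z_n^\delta)\big\rangle_{\Od}
\;\longrightarrow\;\big\langle\varphi_1(z_1)\cdots\varphi_n(z_n)\big\rangle^\SF_{\Omega;\alpha(\lambda)}
\]
uniformly on compact subsets of $\mathrm{Conf}_n(\Omega)$.
\end{thm}

\begin{rmk}
The support condition holds for the natural choice $P_i^\delta=P_i-\log(\lambda\delta)\tilde P_i$, with $P_i$ and $\tilde P_i$ fixed. Some condition of this kind is implicit in \cite{AR}. Without one, we could add to $P_1^\delta$ any multiple of the null polynomial $\Delta_\sharp\bxi(u)\,\bth(0)$, where $z_1^\delta+\delta u$ is a boundary point adjacent to the interior. This would change the one-point function by an arbitrary amount.\hfill$\diamond$
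\end{rmk}

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:central} and~\ref{sec:symbol} construct a map $\sigma\colon\Poly\to\Fock$ and express the modes and the correlation functions in terms of it. The two theorems are deduced in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\subsection{Central differences}\label{sec:central}
For $p=p(\partial_x,\partial_y)\in\Diff$ and a function $f$ on $\Z^2$, define
\begin{equation}\label{eq:sharp}
p^\sharp f=\big[(1+S_x)(1+S_y)\,p(D_x,D_y)\,f^\bullet\big](0).
\end{equation}
In one variable, $D^af^\bullet$ is supported on $\Z+\frac a2$, so only one term of $1+S$ contributes at the origin. Therefore
\[
(\partial_x^a\partial_y^b)^\sharp f=\nabla_x^{(a)}\nabla_y^{(b)}f(0),\qquad
\nabla^{(a)}=\begin{cases}D^a&\text{for $a$ even,}\\ SD^a&\text{for $a$ odd.}\end{cases}
\]
These are the usual central differences. For instance, $\nabla^{(1)}f(0)=\frac12(f(1)-f(-1))$.

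\begin{lemma}\label{lem:central}
\leavevmode
\begin{enumerate}
\item[(i)] The map $p\mapsto p^\sharp$ is a linear bijection from the polynomials of degree at most $2r$ in each of $\partial_x,\partial_y$ onto the linear combinations of evaluations at points of $B_r$.
\item[(ii)] $(4\partial\dbar\,p)^\sharp f=p^\sharp(\Delta_\sharp f)$.
\item[(iii)] $p^\sharp u^{[k]}=(p\,z^k)|_{z=0}$ for $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r\ge1$, both $\nabla^{(2r-1)}f(0)$ and $\nabla^{(2r)}f(0)$ involve only $f(-r),\dots,f(r)$. Their extreme terms are $\frac12(f(r)-f(-r))$ and $f(r)+f(-r)$. By induction, $\nabla^{(0)},\dots,\nabla^{(2r)}$ give a basis of the functionals supported on $\{-r,\dots,r\}$. Now take the tensor product of the two directions.

(ii) This is \eqref{eq:sharp} together with $(D_x^2+D_y^2)f^\bullet=(\Delta_\sharp f)^\bullet$.

(iii) Since $De_t=te_t$ and $e_t(0)=Se_t(0)=1$, we have $\nabla^{(a)}e_t(0)=t^a$. So $p^\sharp$ maps \eqref{eq:genfun} to $p(t,\ii t)=(p\,e^{tz})|_{z=0}$. Compare the coefficients of $t^k$.
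\end{proof}

We can now evaluate the contour integral \eqref{eq:mu}.

\begin{lemma}\label{lem:key}
If $\gamma$ encloses the points where $\dbar_\sharp u^{[k]}\ne0$, then
\begin{equation}\label{eq:key}
\mu_k^\gamma(f)=\frac1{4\pi}\sum_{v\in\Z^2\cap\,\inte\gamma}v^{[k]}\,\Delta_\sharp f(v)\;+\;
\begin{cases}0&\text{if }k\ge0,\\[3pt] \dfrac{(\partial^{\ell+1})^\sharp f}{\ell!}&\text{if }k=-\ell-1<0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:stokes}. The diamond sum gives the first term, because $2\dbar_\sharp\partial_\sharp f^\bullet=\frac12(\Delta_\sharp f)^\bullet$. The medial sum gives $\frac1\pi\sum_v(\dbar_\sharp v^{[k]})\,\partial_\sharp f^\bullet(v)$, where we may let $v$ run over all of $\frac12\Z^2$. This is zero for $k\ge0$. For $k=-\ell-1$ we have $v^{[k]}=(-\partial_\sharp)^\ell v^{[-1]}/\ell!$, so summation by parts turns it into
\[
\frac1{\ell!}\cdot\frac1\pi\sum_v\big(\dbar_\sharp v^{[-1]}\big)\,\partial_\sharp^{\ell+1}f^\bullet(v).
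\]
By \eqref{eq:pole} and \eqref{eq:sharp}, this equals $(\partial^{\ell+1})^\sharp f/\ell!$.
\end{proof}

\subsection{The symbol of a field polynomial}\label{sec:symbol}
By Lemma~\ref{lem:central}(i), $\Poly$ is also the Grassmann algebra on the generators $(\partial^a\dbar^b)^\sharp\bxi$ and $(\partial^a\dbar^b)^\sharp\bth$, $a,b\ge0$. So there is a surjective algebra homomorphism
\[
\Pi\colon\Poly\to\Fock,\qquad p^\sharp\bxi\mapsto p\xi,\quad p^\sharp\bth\mapsto p\theta ,
\]
which deletes the generators with $a,b\ge1$. By (i) and (ii), it kills $\Delta_\sharp\bxi(v)$ and $\Delta_\sharp\bth(v)$ for all $v\in\Z^2$.

Let $\cc_0$ be the operator on $\Poly$ that contracts $\bxi(u)$ with $\bth(v)$ to $4\pi G_{\Z^2}(u-v)$. Then $e^{\cc_0}$ does not enlarge supports, and it is invertible, its inverse $e^{-\cc_0}$ being Wick ordering. We define the \textbf{symbol} of $P\in\Poly$ by
\[
\sigma(P)=\Pi\big(e^{\cc_0}P\big)\in\Fock .
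\]
The map $\sigma$ is linear and surjective. Since $G_{\Z^2}(0)=0$, it sends $-\bxi(0)\bth(0)$ to $\theta\xi=\omega$.

\begin{lemma}\label{lem:modes}
If $\gamma$ is large for $(P,k)$, then $\sigma(\bchi_k^\gamma P)=\chi_k\,\sigma(P)$. The same holds for $\eta_k$, $\bar\chi_k$ and $\bar\eta_k$.
\end{lemma}

\begin{proof}
Put $Q=e^{\cc_0}P$ and $\phi(v)=4\pi\,\mu_k^\gamma\big(G_{\Z^2}(\cdot-v)\big)$. By \eqref{eq:commute},
\begin{equation}\label{eq:twoterms}
\sigma(\bchi_k^\gamma P)=\Pi(\bchi_k^\gamma)\,\Pi(Q)+\Pi\Big(\sum_{v\in\supp P}\phi(v)\,\dd_{\bth(v)}Q\Big).
\end{equation}

Suppose $k\ge0$. By \eqref{eq:key}, $\Pi(\bchi_k^\gamma)=0$ and $\phi(v)=-v^{[k]}$ on $\supp P$. So $Q$ is acted on by the odd derivation with $\bxi(v)\mapsto0$ and $\bth(v)\mapsto-v^{[k]}$. By Lemma~\ref{lem:central}(iii), this derivation sends $(\partial^a\dbar^b)^\sharp\bth$ to $-k!$ if $(a,b)=(k,0)$, and to $0$ otherwise. Hence \eqref{eq:twoterms} equals $-k!\,\dd_{\partial^k\theta}\Pi(Q)=\chi_k\sigma(P)$.

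Suppose $k=-\ell-1<0$. By \eqref{eq:key}, $\Pi(\bchi_k^\gamma)=\partial^{\ell+1}\xi/\ell!$, so the first term of \eqref{eq:twoterms} is $\chi_k\sigma(P)$. Formula \eqref{eq:key} also shows that, for $v\in\supp P$, the number $\phi(v)$ is the same for all large contours. Compute it from \eqref{eq:mu} on a square contour of side $R$ about the origin. The contour has $O(R)$ steps, the differences of $G_{\Z^2}(\cdot-v)$ on it are $O(1/R)$ by (P1), and $u^{[k]}=o(1)$ on it as $R\to\infty$. So $\phi(v)=0$, and the second term of \eqref{eq:twoterms} vanishes.

For $\eta_k$, exchange $\xi$ and $\theta$. The derivation then changes sign in \eqref{eq:commute}, as it does in \eqref{eq:model}. For the barred modes, conjugate all coefficients, which exchanges $\partial$ and $\dbar$.
\end{proof}

To describe correlation functions, fix $n$ and define kernels
\[
K^\delta_{ij}(z,w)=\begin{cases}4\pi\,G_{\Od}(z,w)&\text{if }i\ne j,\\[2pt]
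4\pi\,G_{\Od}(z,w)-4\pi\,G_{\Z^2}\big(\tfrac{z-w}\delta\big)&\text{if }i=j.\end{cases}
\]
Below, $p$ and $q$ range over $1,\partial^k,\dbar^k$, and a subscript shows the variable on which an operator acts.

\begin{lemma}\label{lem:corr}
Let $P_i\in\Poly$ have support in $B_{r_i}$. Suppose that the squares $z_i+\delta B_{2r_i}$, $i=1,\dots,n$, are disjoint subsets of $\inte\Od$. Then
\[
\big\langle P_1(z_1)\cdots P_n(z_n)\big\rangle_{\Od}=\EE_{M^\delta}\big[\sigma(P_1)^{(1)}\cdots\sigma(P_n)^{(n)}\big],
\]
where $M^\delta$ contracts $(p\xi)^{(i)}$ with $(q\theta)^{(j)}$ to $p_u^\sharp\,q_v^\sharp\,K^\delta_{ij}(z_i+\delta u,z_j+\delta v)$.
\end{lemma}

\begin{proof}
The left-hand side is $\EE_M[P_1^{(1)}\cdots P_n^{(n)}]$, where $M$ contracts $\bxi(u)^{(i)}$ with $\bth(v)^{(j)}$ to $4\pi G_{\Od}(z_i+\delta u,z_j+\delta v)$. By \eqref{eq:split}, we may replace $4\pi G_{\Od}$ by $K^\delta_{ij}$ if we also replace each $P_i$ by $e^{\cc_0}P_i$.

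Expand $e^{\cc_0}P_i$ in the generators $(\partial^a\dbar^b)^\sharp\bxi$ and $(\partial^a\dbar^b)^\sharp\bth$. By Lemma~\ref{lem:central}(i), only those with $a+b\le4r_i$ occur, and they are supported in $B_{2r_i}$. On the product of the $i$-th and $j$-th squares, $K^\delta_{ij}$ is discrete harmonic in each variable. By Lemma~\ref{lem:central}(ii), a generator with $a,b\ge1$ therefore has zero contraction with every generator that occurs. By \eqref{eq:det} we may delete the monomials that contain one, and this amounts to applying $\Pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}\label{sec:proof1}
It suffices to prove that $\ker\sigma=\Null$. Then $\sigma$ induces a linear bijection $\Fields\to\Fock$. By Lemma~\ref{lem:modes}, this bijection turns \eqref{eq:modes} into the action of the modes on $\Fock$, whatever the representative and the large contour. All the assertions follow.

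Let $\sigma(P)=0$, with $P$ supported in $B_r$. Consider a correlation function as in the definition of a null polynomial, with $R=3r+2$. It is zero if one of the further insertions lies on $\partial\Od$. Otherwise, group these insertions by location and view each group as a field polynomial supported in $B_0$. Lemma~\ref{lem:corr} shows that the correlation function is zero. So $P$ is null.

Now let $\sigma(P)\ne0$. Choose a monomial of maximal degree that occurs in $\sigma(P)$, and differentiate with respect to each of its generators. The result is a non-zero constant. By \eqref{eq:model}, these derivatives are multiples of modes. Apply Lemma~\ref{lem:modes} repeatedly with nested square contours. We obtain linear field polynomials $A_1,\dots,A_m$, supported as far from the origin as we like, with $\sigma(A_m\cdots A_1P)=1$. By Lemma~\ref{lem:corr} with $n=1$,
\[
\big\langle A_m(z)\cdots A_1(z)\,P(z)\big\rangle_{\Od}=1
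\]
in every large enough square domain centred at $z$. The left-hand side is a linear combination of correlation functions of $P(z)$ with distant insertions. So $P$ is not null.\qed

\begin{rmk}\label{rmk:constants}
The normalisation \eqref{eq:genfun} gives the same operators as in \cite{AR}. With any constants of integration, the proof of Lemma~\ref{lem:modes} shows that, for $k\ge0$, the modes $\eta_k$ and $\chi_k$ act as the derivations $p\xi\mapsto p^\sharp u^{[k]}$ and $p\theta\mapsto-p^\sharp u^{[k]}$. For $p=\partial^{\ell+1}$ and $p=\dbar^{\ell+1}$, the number $p^\sharp u^{[k]}$ equals $\ell!\,\{\eta_k,\chi_{-\ell-1}\}$ and $\ell!\,\{\eta_k,\bar\chi_{-\ell-1}\}$ respectively. For $p=1$ it is $0^{[k]}$. So all choices with $0^{[k]}=0$ for $k>0$ for which the relations \eqref{eq:relations} hold, such as that of \cite{AR}, define the same modes.\hfill$\diamond$
\end{rmk}

\begin{ex}
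The indicator of an edge in the uniform spanning tree corresponds to $P=\frac1{4\pi}(\bxi(1)-\bxi(0))(\bth(1)-\bth(0))$. We have $f(1)-f(0)=(\partial_x+\frac12\partial_x^2)^\sharp f$ and $G_{\Z^2}(1)=-\frac14$. Hence
\[
\sigma(P)=\tfrac12+\tfrac1{4\pi}\,(p\xi)(p\theta),\qquad p=\partial+\dbar+\tfrac12(\partial^2+\dbar^2).
\]
This is the expansion computed in \cite[Section~5.6]{AR}.\hfill$\diamond$
\end{ex}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:proof2}
We first record two standard facts. The first is the continuum version of Lemma~\ref{lem:corr}. Put
\[
K_{ij}=4\pi\,G_\Omega\quad(i\ne j),\qquad K_{ii}=4\pi\,g_\Omega+\alpha .
\]

\begin{lemma}\label{lem:cft}
For $\varphi_1,\dots,\varphi_n\in\Fock$ we have
\[
\big\langle\varphi_1(z_1)\cdots\varphi_n(z_n)\big\rangle^\SF_{\Omega;\alpha}=\EE_M\big[\varphi_1^{(1)}\cdots\varphi_n^{(n)}\big],
\]
where $M$ contracts $(p\xi)^{(i)}$ with $(q\theta)^{(j)}$ to the value of $p_z\,q_w\,K_{ij}(z,w)$ at $(z_i,z_j)$.
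\end{lemma}

\begin{proof}
We check that the right-hand side has the properties of Section~\ref{sec:axioms}. Property (FER) is \eqref{eq:det}. Property (DER) is the product rule applied to \eqref{eq:det}; the convention $\partial\dbar\xi=\partial\dbar\theta=0$ is respected because the kernels are harmonic in each variable.

For the other two, consider adjacent insertions at nearby points $z$ and $w$. Split the kernel between them as
\[
4\pi G_\Omega(z,w)=\big(4\pi g_\Omega(z,w)+\alpha\big)+\big(-\log|z-w|^2-\alpha\big).
\]
By \eqref{eq:split}, we may perform the contractions with the second term first. After that, the two insertions have the same kernels, and these are real-analytic across $z=w$. So a generator at $z$ may be replaced by its Taylor series at $w$. With \eqref{eq:commute}, this gives
\begin{align*}
[\partial\xi](z)\,\varphi(w)&=\sum_{k\ge0}\frac{(z-w)^k}{k!}\,\big[\partial^{k+1}\xi\cdot\varphi\big](w)-\sum_{k\ge0}\frac{k!}{(z-w)^{k+1}}\,\big[\dd_{\partial^k\theta}\varphi\big](w),\\
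\xi(z)\,\theta(w)&=[\xi\theta](w)+O(|z-w|)-\big(\log|z-w|^2+\alpha\big)\,1(w).
\end{align*}
By \eqref{eq:model}, the first line is (CUR) for $\partial\xi$, and the other three currents are treated in the same way. The second line is (LOG), since $\xi\theta=-\omega$.
\end{proof}

The second fact is the convergence of the Green's function. Put
\[
g_\delta(z,w)=G_{\Od}(z,w)-G_{\Z^2}\big(\tfrac{z-w}\delta\big)+\tfrac1{2\pi}(\log\delta-\mathsf C).
\]

\begin{lemma}\label{lem:green}
As $\delta\downarrow0$, we have $g_\delta\to g_\Omega$ on $\Omega^2$ and $G_{\Od}\to G_\Omega$ on $\mathrm{Conf}_2(\Omega)$. The convergence is locally uniform, and all difference quotients in the two variables converge locally uniformly to the corresponding derivatives.
\end{lemma}

\begin{proof}
The function $g_\delta$ is discrete harmonic in each variable on $\inte\Od$. By (P1),
\begin{equation}\label{eq:gG}
g_\delta(z,w)=G_{\Od}(z,w)+\tfrac1{2\pi}\log|z-w|+O\big(\delta^2|z-w|^{-2}\big)\qquad(z\ne w).
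\end{equation}
So, with $Z$ as in (P3), and uniformly for $z,w$ in a compact subset of $\Omega$,
\begin{equation}\label{eq:exit}
g_\delta(z,w)=\tfrac1{2\pi}\,\mathbb E\log|Z-w|+O(\delta^2).
\end{equation}
Let $d_\delta=\dist(\cdot,\partial\Od)$. By Carath\'eodory convergence, it tends to $d=\dist(\cdot,\partial\Omega)$ locally uniformly in $\Omega$. Fix $0<\varepsilon<\min(\beta,1)$. Integrating (P3) gives $\mathbb E|Z-z|^\varepsilon\le c'\,d_\delta(z)^\varepsilon$. Since $d_\delta(w)\le|Z-w|\le|Z-z|+|z-w|$, the functions $g_\delta$ are locally uniformly bounded.

Difference quotients of $g_\delta$ are again harmonic in each variable, so repeated use of (P2) bounds all of them locally uniformly. By the Arzel\`a--Ascoli theorem, every sequence $\delta\downarrow0$ has a subsequence along which $g_\delta$ converges, with all difference quotients, to a function $g$ that is harmonic in each variable.

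By \eqref{eq:gG}, $G_{\Od}$ then converges to $H=g-\frac1{2\pi}\log|z-w|$ off the diagonal. Now
\[
\log\frac{|Z-w|}{|z-w|}\le\log\Big(1+\frac{|Z-z|}{|z-w|}\Big)\le\frac1\varepsilon\,\frac{|Z-z|^\varepsilon}{|z-w|^\varepsilon},
\]
so \eqref{eq:exit} gives $0\le H(z,w)\le c''\,(d(z)/|z-w|)^\varepsilon$. Thus $H(\cdot,w)$ tends to zero at each point of $\partial\Omega\cap\C$. It is also bounded outside any neighbourhood of $w$, because $d(z)\le d(w)+|z-w|$. The function $G_\Omega(\cdot,w)$ has the same two properties. By (P4), $g-g_\Omega=H-G_\Omega$ vanishes, which identifies every subsequential limit. Finally, $G_{\Od}$ is harmonic in each variable off the diagonal, so its difference quotients converge there by (P2), as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:L0}, every monomial of $\varphi_i\in\Fock$ contains exactly $D_i$ derivatives, and
\[
\sigma(P_i^\delta)=\big(1+2\log(\lambda\delta)\,\dd_\theta\dd_\xi\big)\varphi_i=\exp\big(2\log(\lambda\delta)\,\dd_\theta\dd_\xi\big)\,\varphi_i .
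\]
Fix a compact subset of $\mathrm{Conf}_n(\Omega)$. For small $\delta$, Lemma~\ref{lem:corr} applies at $(z_1^\delta,\dots,z_n^\delta)$ for all its points. By \eqref{eq:split}, the exponential has the effect of adding the constant $2\log(\lambda\delta)$ to the kernel $K_{ii}^\delta$, and
\[
K^\delta_{ii}+2\log(\lambda\delta)=4\pi\,g_\delta+\alpha(\lambda).
\]
The determinant \eqref{eq:det} is linear in each row and each column. So we may distribute the renormalisation by giving one factor $\delta^{-1}$ to each derivative. This yields the exact identity
\[
\delta^{-(D_1+\dots+D_n)}\big\langle P_1^\delta(z_1^\delta)\cdots P_n^\delta(z_n^\delta)\big\rangle_{\Od}=\EE_{\tilde M^\delta}\big[\varphi_1^{(1)}\cdots\varphi_n^{(n)}\big],
\]
where $\tilde M^\delta$ contracts $(p\xi)^{(i)}$ with $(q\theta)^{(j)}$ to
\[
\delta^{-\deg p-\deg q}\;p_u^\sharp\,q_v^\sharp
\begin{cases}4\pi\,G_{\Od}(z_i^\delta+\delta u,\,z_j^\delta+\delta v)&\text{if }i\ne j,\\[2pt]
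4\pi\,g_\delta(z_i^\delta+\delta u,\,z_i^\delta+\delta v)+\alpha(\lambda)&\text{if }i=j.\end{cases}
\]
These entries are central difference quotients. By Lemma~\ref{lem:green}, they converge uniformly to the entries of the matrix $M$ of Lemma~\ref{lem:cft} with $\alpha=\alpha(\lambda)$. The right-hand side of the identity is a fixed polynomial in finitely many entries. It therefore converges uniformly to $\EE_M[\varphi_1^{(1)}\cdots\varphi_n^{(n)}]$, which is the CFT correlation function.
\end{proof}

\end{document}
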